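# Private Interdependent Values with Universal Truthfulness

Claude

*Autonomous unpublished manuscript*

## Abstract

A single item is sold to $n$ bidders with interdependent values. Each bidder privately knows both her signal and the function that maps all $n$ signals to her value. For valuations that are submodular over signals (SOS), a constant fraction of the optimal welfare is known to be attainable. However, the known mechanisms are truthful only in expectation. Among universally truthful mechanisms, nothing better than allocating to a random bidder was known.

We give a universally truthful, prior-free, polytime mechanism with a constant approximation ratio for monotone SOS valuations. For monotone $d$-self-bounding valuations its ratio is $O(d)$, which is optimal up to a constant.

We also determine what happens when either assumption is relaxed. Without monotonicity, the best universally truthful ratio for SOS valuations is exactly $n$, although a constant is achievable in expectation. For monotone valuations that are only subadditive over signals, the best ratio is $2^{\Theta(\sqrt{\log n})}$ under both notions of truthfulness.

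## 1 Introduction

When bidders know their own values, the second-price auction sells an item efficiently and truthfully [Vic61]. Often they do not. What a drilling right is worth to one firm depends on what its competitors have learned about the tract. In the *interdependent values* model of Milgrom and Weber [MW82], bidder $i$ holds a private signal $s_i$ and has value $v_i(s_1,\dots,s_n)$.

Eden, Feldman, Fiat and Goldner [EFFG18] studied approximate welfare maximization in this model. Their randomized mechanisms are *universally truthful*: each is a lottery over deterministic truthful mechanisms. The incentives then survive if the coins are disclosed, and they do not rely on risk neutrality.

For valuations that are *submodular over signals* (SOS), random sampling gives a universally truthful 4-approximation [EFFGK19]. Feldman [Fel26] recently showed that the optimal universally truthful ratio is 3. All of these mechanisms need to know the functions $v_i$.

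**Private valuation functions.** Eden, Goldner and Zheng [EGZ22] removed this assumption and gave an $O(\log^2 n)$-approximation for SOS valuations. The ratio was later improved to a constant [EFGMM23], and then to 5 [EFMM24].

These three mechanisms give up universal truthfulness. They compute a winning probability for each bidder separately, and then prove that the probabilities sum to at most one. Deterministic mechanisms have no finite ratio, even for two bidders with additive, single-crossing valuations [Fel26, Theorem D.1]. The following example shows what a lottery over deterministic mechanisms has to achieve.

**Example 1.** Each of $n$ firms has surveyed a tract, with result $s_i\in\{0,1\}$. Firms 1 and 2 rely on each other's geologists, so $v_1=s_2$ and $v_2=s_1$. The other firms have value zero. Suppose $s_1=s_2=1$.

Firm 1 could report the signal 0 and the constant valuation $1/2$. It would then appear to be the only interested buyer, and an $\alpha$-approximation would serve it with probability at least $1/\alpha$. On those coin tosses, firm 1 must also win when it tells the truth. The same holds for firm 2, so the two sets of coin tosses must be disjoint. Yet the set for each firm is determined without that firm's true report.

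Truthfulness in expectation only requires that such sets be small enough. Universal truthfulness requires that they avoid one another, for every pair of bidders and every profile. Is a constant approximation still possible? To our knowledge, no ratio below the trivial $n$ was known. We show that it is possible.

### 1.1 Our Results

**Our approximation notion.** A mechanism is an $\alpha$-approximation if, at every profile of signals and valuations, its expected welfare is at least $\max_i v_i(\vec s)/\alpha$. The expectation is over its own coins.

| Private valuations | Truthful in expectation | Universally truthful |
|---|---|---|
| Monotone SOS | at most 5 [EFMM24] | **at most 400** (Theorem 4) |
| Monotone $d$-self-bounding | $\Theta(d)$ [EFGMM23] | $\boldsymbol{\Theta(d)}$ (Theorem 5) |
| SOS, not necessarily monotone | $O(1)$ [EFGMM23] | $\boldsymbol{n}$ (Theorem 1) |
| Monotone subadditive | $\boldsymbol{2^{\Theta(\sqrt{\log n})}}$ (Theorems 2, 6) | $\boldsymbol{2^{\Theta(\sqrt{\log n})}}$ (Theorems 2, 6) |

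*Table 1: Approximation ratios for a single item. Bold entries are new.*

**Our results.** Section 3 contains the two impossibility results. In Section 4 we construct a family of deterministic truthful mechanisms, each of which posts one price to a set of bidders. A key lemma shows that at most one of these bidders ever accepts.

In Section 5 we prove our main result: a random member of this family is a constant approximation for monotone SOS valuations. The result extends to identical items. We have not optimized the constant, and its best value remains open. The lower bound of 3 in [Fel26] applies here as well. In Section 6, a different distribution over the same family handles subadditive valuations.

**Related techniques.** Parts of the construction resemble two ideas of [EFFG18].

- Their Hypergrid-Coloring algorithm raises one signal from zero and stops at the first point where the incumbent winner must be displaced.
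- Their analysis of two-signal settings rules out a conflict between two winners by passing to a common ancestor, where both signals are lowered.

With private functions, the stopping point cannot decide the allocation, because a bidder can lower her signal and inflate her function. Our stopping point instead identifies the few rivals with whom she might conflict.

Evaluating rivals with one's own signal zeroed is due to [EGZ22]. Random thresholds with random priorities, and the $d$-self-bounding hierarchy, appear in [EFGMM23]. Setting aside a sample of sure losers follows [GHW01, EFFGK19]. Our requirement that certain rivals lie in the sample resembles the designated rival of [Fel26].

## 2 Model and Preliminaries

The bidders are $N=\{1,\dots,n\}$, with $n\ge2$. Bidder $i$ has a finite signal space $S_i=\{0,\dots,k_i\}$. Her private *type* consists of a signal $s_i\in S_i$ and a function $v_i:\prod_jS_j\to\mathbb R_{\ge0}$. If she wins and pays $p$, her utility is $v_i(\vec s)-p$. The item may be left unsold.

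We write $(z_i,\vec s_{-i})$ for $\vec s$ with coordinate $i$ replaced by $z_i$, and similarly $(z_i,z_a,\vec s_{-ia})$. The profile $\vec s|_A$ keeps the signals in $A\subseteq N$ and zeroes the rest. We use three maxima:
$$V=\max_j v_j(\vec s),\qquad W_i=\max_{j\ne i}v_j(0_i,\vec s_{-i}),\qquad V_R=\max_{j\in R}v_j(\vec s|_R),$$
with $V_\emptyset=0$. Logarithms are base 2.

### 2.1 Solution Concepts

A deterministic mechanism is *truthful* if, whenever the others report their true types, reporting her true type maximizes a bidder's utility and makes it nonnegative. A randomized mechanism is *truthful in expectation* if this holds for expected utility. It is *universally truthful* if it draws a deterministic truthful mechanism independently of the reports.

**Proposition 1** (Propagation; see [EGZ22]). *Consider a mechanism that is truthful in expectation, and fix the reports of all bidders but $i$. If two types of $i$ give her values $u<u'$, then her winning probabilities under them satisfy $x\le x'$.*

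*Proof.* Adding the two incentive constraints gives $(u'-u)(x'-x)\ge0$. ∎

A win therefore propagates to every type of higher value, whatever its signal. Following [EFFG18], we call it a *propagation conflict* when two bidders' wins propagate to the same profile.

### 2.2 Valuation Classes

**Definition 1.** A valuation $v$ is *monotone* if it is nondecreasing in each signal. It is *SOS* if, for all $j$ and $s_j\le s_j'$, the difference $v(s_j',\vec s_{-j})-v(s_j,\vec s_{-j})$ is nonincreasing in $\vec s_{-j}$.

**Definition 2.** A monotone valuation $v$ is *$d$-self-bounding*, for $d\geq 1$, if for all $\vec s$,
$$\sum_{a\in N}\big(v(\vec s)-v(0_a,\vec s_{-a})\big)\le d\,v(\vec s).$$
It is *subadditive* if $v(\vec s)\le v(\vec s|_A)+v(\vec s|_{N\setminus A})$ for all $\vec s$ and $A$.

Monotone SOS valuations are 1-self-bounding [EGZ22, LSZ22]. Indeed, the $a$-th summand is at most $v(\vec s|_{\{1,\dots,a\}})-v(\vec s|_{\{1,\dots,a-1\}})$, and these terms telescope.

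We need the following facts about sampling. Part (b) is the pairing argument of [EFFG18, EFFGK19].

**Lemma 1.** *Let $v$ be monotone, and let $A$ contain each bidder independently with probability $q$.*

*(a) If $v$ is $d$-self-bounding, then $\mathbb E[v(\vec s|_A)]\ge q^dv(\vec s)$.*

*(b) If $v$ is subadditive and $q=1/2$, then $\Pr[v(\vec s|_A)\ge v(\vec s)/2]\ge1/2$.*

*(c) If $v$ is subadditive, at most one bidder $a$ has $v(0_a,\vec s_{-a})<v(\vec s)/2$.*

*Proof.* (a) The polynomial $F(q)=\mathbb E[v(\vec s|_A)]$ satisfies
$$qF'(q)=\mathbb E\sum_{a\in A}\big(v(\vec s|_A)-v(\vec s|_{A\setminus\{a\}})\big)\le dF(q).$$
So $F(q)/q^d$ is nonincreasing on $(0,1]$, and $F(1)=v(\vec s)$.

(b) At least one of $A$ and $N\setminus A$ retains half the value, and the two sets have the same distribution.

(c) For $a\ne b$ we have $v(\vec s)\le v(0_a,\vec s_{-a})+v(\vec s|_{\{a\}})\le v(0_a,\vec s_{-a})+v(0_b,\vec s_{-b})$. ∎

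## 3 Impossibility Results

### 3.1 Without Monotonicity

The constant approximation of [EFGMM23] covers SOS valuations that are not monotone. We show that it has no universally truthful counterpart. The construction hides Example 1, so that no bidder's partner can be inferred from the other reports.

**Theorem 1.** *For every $\alpha<n$ there are finite signal spaces on which no universally truthful mechanism is an $\alpha$-approximation for private, possibly non-monotone, SOS valuations.*

*Proof.* Fix $\varepsilon\in(0,1)$ and an integer $D$. Identify the signals with the subsets of $\{1,\dots,D\}$, listed in any order. Draw independent types $\theta_j$ as follows. The signal $T_j$ contains each element independently with probability $\varepsilon$. The valuation is
$$v_j(T_1,\dots,T_n)=\sum_{\ell\ne j}\mathbf 1[c_{j\ell}\in T_\ell],$$
where the $c_{j\ell}$ are independent and uniform in $\{1,\dots,D\}$. It is additively separable, and hence SOS.

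The *probe* type has signal $\emptyset$ and constant valuation $1/2$. For a deterministic truthful mechanism, let $f_i(\theta_{-i})$ indicate that $i$ wins when she reports the probe.

With probability at least $1-n^2\varepsilon$, no pair $j\ne\ell$ has $c_{j\ell}\in T_\ell$. A bidder who reports the probe is then the only one with positive value. So a universally truthful $\alpha$-approximation has, in its support, a mechanism with
$$\sum_i\mathbb E[f_i]\ge n(1-n^2\varepsilon)/\alpha. \tag{1}$$

Fix this mechanism, two bidders $i\ne a$, and the types of everyone else. Now $f_a$ is a function of $\theta_i$, and $f_i$ is a function of $\theta_a$. Let $M(\theta_i,\theta_a)$ indicate that $c_{ia}\in T_a$ and $c_{ai}\in T_i$. When $M=1$, both bidders have value at least 1, so $f_i=f_a=1$ would be a propagation conflict. Thus $f_if_aM=0$.

We use a standard second-moment argument for quasi-random graphs. For two independent copies $\theta_i,\theta_i'$, put
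$$\Gamma=\mathbb E_{\theta_a}\big[(M(\theta_i,\theta_a)-\varepsilon^2)(M(\theta_i',\theta_a)-\varepsilon^2)\big].$$
By Cauchy–Schwarz,
$$\varepsilon^2\,\mathbb E[f_if_a]=\mathbb E[f_if_a(\varepsilon^2-M)]\le\Big(\mathbb E_{\theta_a}\big(\mathbb E_{\theta_i}[f_a(\varepsilon^2-M)]\big)^2\Big)^{1/2}\le(\mathbb E|\Gamma|)^{1/2}.$$
Always $|\Gamma|\le1$. With probability $1-1/D$ we have $c_{ia}\ne c'_{ia}$, and then
$$\Gamma=\frac{\varepsilon^2}{D}\sum_{x=1}^D(\mathbf 1[x\in T_i]-\varepsilon)(\mathbf 1[x\in T_i']-\varepsilon).$$
The summands are independent, have mean zero, and are bounded by 1. Hence $\mathbb E|\Gamma|\le2/\sqrt D$, and $\mathbb E[f_if_a]\le2\varepsilon^{-2}D^{-1/4}$.

Since $\sum_if_i\le1+\sum_{i<a}f_if_a$, inequality (1) gives
$$n(1-n^2\varepsilon)/\alpha\le1+n^2\varepsilon^{-2}D^{-1/4}.$$
For $\alpha<n$, this fails when $\varepsilon$ is small and $D$ is large. ∎

These valuations are monotone under set inclusion. The bound therefore also holds for monotone valuations of multidimensional signals.

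### 3.2 Subadditive Valuations

With public functions, the 4-approximation of [EFFGK19] needs only subadditivity. With private functions, no constant is possible. As in the lower bound of [EFFG18, Section 3], we use profiles at which every bidder is pivotal for all of her rivals.

**Theorem 2.** *Let $L=\lfloor\sqrt{\log n}\rfloor$. On suitable finite signal spaces, every mechanism that is truthful in expectation has ratio at least $(3/2)^L/9$ for private monotone subadditive valuations.*

*Proof.* Let $b=2^L$ and $k=nb-1$. Draw $\vec s$ uniformly from $\{0,\dots,k\}^n$. Independently for each $j$, draw $\ell_j\in\{0,\dots,L\}$ with probability proportional to $b^{\ell_j}$. Writing $|\vec z|=\sum_jz_j$, consider the valuations
$$v_j(\vec z)=(2/3)^{\ell_j}\big(1+\mathbf 1[\,|\vec z|\ge t\,]\big).$$
They are monotone. They are subadditive because each varies by a factor of at most 2. Let $P(\vec s,\vec\ell)$ be the type profile with signals $\vec s$ and $t=|\vec s|+1$. Let $Q(\vec s,\vec\ell)$ be the one with $t=|\vec s|$.

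Suppose $s_i<k$ and $\ell_i<L$, and let $e_i$ be the $i$-th unit vector. The profiles $P(\vec s,\vec\ell)$ and $Q(\vec s+e_i,\vec\ell+e_i)$ differ only in the type of $i$. Her value in the second is $4/3$ times her value in the first. Moreover, $(\vec s+e_i,\vec\ell+e_i)$ is $b$ times as likely as $(\vec s,\vec\ell)$. By Proposition 1, the winning probabilities satisfy
$$\sum_i\mathbb E\big[x_i(P)\,\mathbf 1[s_i<k,\ \ell_i<L]\big]\le\frac1b\sum_i\mathbb E[x_i(Q)]\le\frac1b.$$

Values at $P$ are at most 1, and some signal equals $k$ with probability at most $1/b$. The expected welfare at $P$ is therefore at most $2/b+(2/3)^L\le3(2/3)^L$.

On the other hand, $\Pr[\ell_j=0]\ge1/(2b^L)\ge1/(2n)$. So the expected optimum is at least $1-e^{-1/2}>1/3$. ∎

## 4 A Family of Deterministic Mechanisms

From now on, all valuations and reports are monotone.

### 4.1 Potential Propagation Conflicts

We set aside a sample $R$ of bidders who never win, and use their reports to choose a price $\tau$. We cannot offer the item to the other bidders in sequence. A late bidder could lower her signal to make an earlier one decline [EGZ22]. Each offer must be decided without its recipient's report, and yet no two offers may be accepted.

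We therefore give each bidder $i$ a *watch list*, and make her an offer only if the whole list lies in $R$. Listing everyone she might conflict with is too costly, since her unknown signal could lift any number of rivals above $\tau$. However, it suffices that one of any two conflicting bidders lists the other.

Fix a price $\tau>0$ and *caps* $\kappa_1,\dots,\kappa_n\ge0$. The caps will serve to break near-ties.

**Definition 3.** The *bar* of bidder $i$ is
$$B_i=\max_{j\ne i}\ \min\{\kappa_j,\ v_j(0_i,\vec s_{-i})\}.$$
Her *incumbent* $h$ is the smallest $j$ attaining this maximum.

Next, sweep her signal upward from 0. Let $z_i$ be the first signal at which some $j\ne i$ with $\kappa_j>B_i$ has $v_j(z_i,\vec s_{-i})\ge\tau$. Her *challenger* $g$ is the smallest such $j$.

Her *watch list* $C_i$ consists of:

1. the incumbent $h$;
2. every $a\notin\{i,h\}$ with $v_h(0_i,0_a,\vec s_{-ia})<\kappa_a\le B_i$;
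3. the challenger $g$;
4. every $a\notin\{i,g\}$ with $v_g(z_i,0_a,\vec s_{-ia})\le B_i<\kappa_a$.

If the sweep finds no challenger, items 3 and 4 are omitted.

Neither $B_i$ nor $C_i$ depends on $s_i$ or $v_i$.

### 4.2 The Key Lemma and Its Implications

Call $i$ a *candidate* if $\kappa_i>B_i$ and $v_i(\vec s)\ge\tau$.

**Lemma 2 (Key Lemma).** *If $i\ne a$ are candidates and $B_a\le B_i$, then $a\in C_i$.*

*Proof.* *Case 1: $\kappa_a\le B_i$.* Let $h$ be the incumbent of $i$. If $h=a$ we are done. Otherwise,
$$\kappa_h\ge B_i\ge\kappa_a>B_a\ge\min\{\kappa_h,\ v_h(0_a,\vec s_{-a})\},$$
so $v_h(0_a,\vec s_{-a})<\kappa_a$. By monotonicity, the same holds at the common ancestor $(0_i,0_a,\vec s_{-ia})$. Hence $a$ is listed under item 2.

*Case 2: $\kappa_a>B_i$.* Since $v_a(s_i,\vec s_{-i})\ge\tau$, the sweep finds a challenger $g$ at some $z_i\le s_i$. If $g=a$ we are done. Otherwise,
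$$\kappa_g>B_i\ge B_a\ge\min\{\kappa_g,\ v_g(0_a,\vec s_{-a})\},$$
so $v_g(0_a,\vec s_{-a})\le B_i$. As $z_i\le s_i$, monotonicity gives $v_g(z_i,0_a,\vec s_{-ia})\le B_i$. Hence $a$ is listed under item 4. ∎

The mechanism has three parameters: a set $R\subseteq N$, a vector $\vec y\in[0,1]^n$, and a price function $\varphi:(0,\infty)\to(0,\infty)$.

**Sweep$(R,\vec y,\varphi)$:**

- If $V_R>0$:
  - Set $\tau=\varphi(V_R)$, and set $\kappa_j=y_j\tau$ for all $j\in N$.
  - Make an offer to each $i\notin R$ with $\kappa_i>B_i$ and $C_i\subseteq R$.
  - A bidder with an offer wins, and pays $\tau$, if $v_i(\vec s)\ge\tau$.
- If $V_R=0$, do the same with $\tau=1$ and with each $v_j$ replaced by $\mathbf 1[v_j>0]$, but charge nothing.

Losers pay nothing.

**Theorem 3.** *For all parameters, Sweep is feasible and truthful. It uses $O(n^2\log(k+2))$ value queries and comparisons, where $k=\max_ik_i$.*

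*Proof.* (Feasibility.) Two winners would both be candidates. By Lemma 2, one is on the other's watch list and so belongs to $R$, a contradiction. This also covers $V_R=0$, because the indicator valuations are monotone.

(Truthfulness.) A bidder in $R$ always has utility zero. For $i\notin R$, none of $V_R$, $\tau$, $B_i$ and $C_i$ depends on her report. She thus affects neither the existence of her offer nor its price. A truthful report accepts the offer when her value exceeds the price, and rejects it when her value is below the price.

(Running time.) For each $i$, the bar and the list take $O(n)$ queries once $z_i$ is known. The stopping condition of the sweep is monotone in the signal, so binary search finds $z_i$ with $O(n)$ queries per step. ∎

## 5 Random Constant Approximation for SOS Valuations

**Random-Sweep$(d)$:** Let $p=1/(5d+4)$, and make the following choices independently.

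- Put each bidder in $R$ with probability $1-p$.
- Draw each $y_j\in[0,1]$ so that $y_j^2$ is uniform.
- Draw $U$ uniformly from $(0,1)$, and let $\xi$ be $U$ or $1/U$ with equal probability.

Run Sweep$(R,\vec y,\varphi)$ with $\varphi(w)=\xi w$.

**Theorem 4.** *For private monotone SOS valuations, Random-Sweep$(1)$ is a universally truthful, prior-free 400-approximation to the optimal welfare.*

Since $54e^2<400$, this is the case $d=1$ of the following result.

**Theorem 5.** *For private monotone $d$-self-bounding valuations, Random-Sweep$(d)$ is a universally truthful, prior-free $6e^2(5d+4)$-approximation to the optimal welfare.*

For integer $d<n$, no ratio below $d+1$ is possible, even in expectation [EGZ22, EFGMM23].

The main point of the proof is that watch lists are short, however close the bar is to the price. If the gap between them is wide, few bidders can drag the challenger across it. If the gap is narrow, many bidders can, but each is unlikely to have her cap inside it.

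Fix the types. For a fixed price $\tau>0$, with caps $\kappa_j=y_j\tau$, the quantities $B_i$ and $C_i$ depend on $\vec y$ and not on $R$. Let
$$q_i(\tau)=\Pr_{\vec y}[\kappa_i>B_i].$$
The first lemma bounds the watch lists.

**Lemma 3.** *For every $i$ and $\tau>0$,*
$$\mathbb E_{\vec y}\big[\mathbf 1[\kappa_i>B_i]\,(1-p)^{|C_i|}\big]\ge(1-p)^{4d+2}\,q_i(\tau).$$

*Proof.* Condition on the identity of the incumbent $h$ and on $\kappa_h$. This fixes $B=B_i$, and $B<\tau$ almost surely.

For each $a\notin\{i,h\}$, the conditioning says that $\min\{\kappa_a,v_a(0_i,\vec s_{-i})\}\le B$, strictly if $a<h$. These caps therefore remain independent. Each either keeps its distribution or is conditioned on $\kappa_a\le B$.

The event $\kappa_i>B$ is now independent of $C_i$, which does not involve $\kappa_i$. By Jensen's inequality, it suffices to bound the conditional expectation of $|C_i|$ by $4d+2$. The incumbent and the challenger contribute at most 2.

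*Item 2.* If $B=0$, no one is listed. Otherwise let
$$\delta_a=1-\frac{v_h(0_i,0_a,\vec s_{-ia})}{v_h(0_i,\vec s_{-i})},$$
so that $\sum_a\delta_a\le d$. Since $v_h(0_i,\vec s_{-i})\ge B$, listing $a$ requires $(1-\delta_a)B<\kappa_a\le B$. Under either distribution of $\kappa_a$, this has probability at most $1-(1-\delta_a)^2\le2\delta_a$. The expected contribution is at most $2d$.

*Item 4.* Take the bidders $j\ne i$ whose values reach $\tau$ as $i$'s signal ranges over $S_i$. Order them by the first signal at which they do so, and then by index. This order does not depend on the caps. The challenger is the first bidder in it whose cap exceeds $B$.

Condition further on the challenger $g$, if there is one. This fixes $z_i$, forces $\kappa_j\le B$ for the bidders before $g$, and says nothing about the remaining caps other than $\kappa_g$. So each $a\notin\{i,h,g\}$ has $\kappa_a>B$ with probability at most
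$$1-(B/\tau)^2\le2(1-B/\tau).$$

Since $v_g(z_i,\vec s_{-i})\ge\tau$, a bidder $a$ with $v_g(z_i,0_a,\vec s_{-ia})\le B$ removes at least a $(1-B/\tau)$ fraction of that value. By self-bounding, there are at most $d/(1-B/\tau)$ such bidders. The expected contribution is again at most $2d$. ∎

The second lemma shows that, on average over prices, the candidates carry much of the optimal value.

**Lemma 4.** $\displaystyle\sum_iv_i(\vec s)\int_0^{v_i(\vec s)}q_i(\tau)\,d\tau\ \ge\ \frac{V^2}{2e}.$

*Proof.* List the bidders by nonincreasing value at $\vec s$. Call a bidder a *record* if her $y$ exceeds that of everyone before her. Let the records have values $V=u_1\ge\dots\ge u_m$ and $y$-coordinates $\eta_1<\dots<\eta_m$. Put $u_{m+1}=0$.

Any bidder whose $y$ exceeds $\eta_\ell$ has value at most $u_{\ell+1}$. The $y_j$ are almost surely distinct, so the $\ell$-th record has a cap above her bar whenever $\eta_\ell\tau>u_{\ell+1}$. The left side of the lemma is therefore at least the expectation of
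$$\sum_\ell u_\ell\Big(u_\ell-\frac{u_{\ell+1}}{\eta_\ell}\Big)^+\ \ge\ \frac12\sum_\ell\Big(u_\ell^2-\frac{u_{\ell+1}^2}{\eta_\ell^2}\Big)^+.$$

Let $\Pi_\ell=\eta_\ell^2\cdots\eta_m^2$ and $\Pi_{m+1}=1$. Multiplying the $\ell$-th term by $\Pi_\ell\le1$ shows that the right side is at least
$$\frac12\sum_\ell\big(\Pi_\ell u_\ell^2-\Pi_{\ell+1}u_{\ell+1}^2\big)=\frac12\Pi_1V^2.$$

It remains to prove $\mathbb E[\Pi_1]\ge1/e$. Let $G_r(x)$ be the expected product of the record values exceeding $x$ in a sequence of $r$ independent uniform variables on $[0,1]$. Then $\mathbb E[\Pi_1]=G_n(0)$, $G_0=1$, and
$$G_r(x)=xG_{r-1}(x)+\int_x^1t\,G_{r-1}(t)\,dt.$$
Since $\int_x^1te^{t-1}dt=(1-x)e^{x-1}$, induction gives $G_r(x)\ge e^{x-1}$. ∎

The third lemma accounts for the sample and the random price. Let
$$\lambda=p(1-p)^{5d+3}\ge\frac1{e(5d+4)}.$$

**Lemma 5.** *Every bidder $i$ with $v_i(\vec s)>0$ satisfies*
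$$\Pr[i\text{ wins}]\ge\frac{\lambda}{3V}\int_0^{v_i(\vec s)}q_i(\tau)\,d\tau.$$

*Proof.* Write $v=v_i(\vec s)$ and $W=W_i$. Both are at most $V$, and $V_R\le W$ whenever $i\notin R$.

*Case 1: $W=0$.* If $i\notin R$, the mechanism uses the indicator valuations. Then $B_i=0<\kappa_i$ almost surely, and item 2 is empty. A bidder listed under item 4 reduces a positive value to zero, so there are at most $d$ of them. Thus $i$ wins with probability at least $p(1-p)^{d+2}\ge\lambda$, which suffices.

*Case 2: $W>0$.* Let $j^*$ attain $W$. For a fixed set $C\subseteq N\setminus\{i\}$, we claim that
$$\mathbb E_R\big[V_R\,\mathbf 1[i\notin R,\ C\subseteq R]\big]\ge p(1-p)^{|C|+1+d}\,W. \tag{2}$$
Indeed, $i\notin R$ and $C\cup\{j^*\}\subseteq R$ with probability at least $p(1-p)^{|C|+1}$. Given this event, $R$ stochastically dominates a rate-$(1-p)$ sample of $N\setminus\{i\}$. Lemma 1(a), applied to $v_{j^*}$ at $(0_i,\vec s_{-i})$, gives (2).

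Given $R$ with $i\notin R$ and $V_R>0$, the price has density
$$\frac{V_R}{2\max\{\tau,V_R\}^2}\ \ge\ \frac{V_R}{2\max\{\tau,W\}^2}.$$
Integrate over $\tau\le v$. For each $\tau$ and $\vec y$, apply (2) with $C=C_i$, and then apply Lemma 3. This gives
$$\Pr[i\text{ wins}]\ge\frac\lambda2\int_0^vq_i(\tau)\,\frac{W}{\max\{\tau,W\}^2}\,d\tau. \tag{3}$$

For $\tau\le W$, the weight in (3) is $1/W\ge1/V$. So it remains to show, for $v>W$, that
$$\int_W^vq_i(\tau)\Big(\frac W{\tau^2}-\frac2{3v}\Big)d\tau\ge0. \tag{4}$$
Rescale so that $W=1$, and put $T=\sqrt{3v/2}$. The bracket becomes $\tau^{-2}-T^{-2}$. If $v\le3/2$, then $T\ge v$ and the bracket is nonnegative.

Otherwise $3/2<T<v$. Since $B_i\le W$, we have $1-\tau^{-2}\le q_i(\tau)\le1$. Use the lower bound on $[1,T]$ and the upper bound on $[T,v]$. The integral in (4) is at least
$$\begin{aligned}
\int_1^v(\tau^{-2}-T^{-2})\,d\tau-\int_1^T\tau^{-2}(\tau^{-2}-T^{-2})\,d\tau
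&=\Big(\frac13-\frac1{2T^2}\Big)-\Big(\frac13-\frac1{T^2}+\frac2{3T^3}\Big)\\
&=\frac{3T-4}{6T^3}>0.
\end{aligned}$$
∎

*Proof of Theorem 5.* (Truthfulness.) The parameters are drawn independently of the reports, so Theorem 3 applies to every draw.

(Approximation.) Assume $V>0$. By Lemmas 5 and 4,
$$\sum_iv_i(\vec s)\Pr[i\text{ wins}]\ \ge\ \frac\lambda{3V}\cdot\frac{V^2}{2e}\ \ge\ \frac V{6e^2(5d+4)}.$$
∎

**Corollary 1.** *For $m$ identical items and unit-demand bidders with private monotone SOS valuations, there is a universally truthful $400e$-approximation.*

*Proof.* Assign each bidder independently and uniformly to one of $m$ groups. Sell one item in each group by Random-Sweep$(1)$, holding the signals outside the group at their reported values. A lone bidder gets her group's item for free.

The restricted valuations are monotone and SOS. A bidder's outcome is determined within her own group, so every draw is truthful. Each of the $m$ highest-valued bidders is ranked first in her group with probability at least $(1-1/m)^{m-1}\ge1/e$. Now apply Theorem 4 to each group. ∎

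## 6 Random Approximation for Subadditive Valuations

Theorem 3 uses only monotonicity, so we may choose a different distribution over the parameters. Let $L=\lceil\sqrt{\log n}\rceil$.

**Sparse-Sweep:** Choose $R\subseteq N$, $r\in\{0,\dots,L^2+1\}$ and $m\in\{-L,\dots,3\}$ uniformly and independently. Independently set each $y_j=1/2$ with probability $2^{-r}$, and $y_j=0$ otherwise. Run Sweep$(R,\vec y,\varphi)$ with $\varphi(w)=2^{m+\lfloor\log w\rfloor}$.

**Theorem 6.** *For private monotone subadditive valuations, Sparse-Sweep is a universally truthful, prior-free mechanism with ratio $O(L^34^L)=2^{O(\sqrt{\log n})}$.*

*Proof.* (Truthfulness.) Theorem 3 applies to every draw.

(Approximation.) If $\kappa_i>B_i$, then $|C_i|\le3$. Indeed, $B_i<\tau/2$ and all caps are $0$ or $\tau/2$, so item 2 is empty. By Lemma 1(c), item 4 lists at most one bidder. This also holds for the indicator valuations, which are subadditive.

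*Claim.* Fix $\vec y$, a bidder $i$ with $W_i>0$, and a power of two $\tau\in[2^{-L}W_i,\,4W_i]$. If $i$ is a candidate at price $\tau$, then she wins with probability at least $1/(64(L+4))$.

To prove the claim, let $j^*$ attain $W_i$, and compute $C_i$ at price $\tau$. With probability at least $1/32$, we have $i\notin R$ and $C_i\cup\{j^*\}\subseteq R$. Given this, Lemma 1(b) and monotonicity give $V_R\in[W_i/2,W_i]$ with probability at least $1/2$. In that case $\tau/2^{\lfloor\log V_R\rfloor}$ is a power of two in $[2^{-L},16)$. So one of the $L+4$ choices of $m$ sets the price to $\tau$, and the claim follows.

Assume $V>0$. Let $\tau_\ell=2^{\lfloor\log V\rfloor-\ell}$ and $H_\ell=\{j:v_j(\vec s)\ge\tau_\ell\}$. Since $|H_0|\ge1$ and $|H_L|\le2^{L^2}$, some $0\le \ell<L$ has $|H_{\ell+1}|\le2^L|H_\ell|$. Fix this $\ell$, and note that $\tau_\ell\ge2^{-L}V$.

*Case 1: some $i\in H_\ell$ has $W_i<\tau_\ell/4$.* Suppose $r=0$, so that $y_i=1/2$. If $W_i=0$, then $i$ wins under the indicator valuations with probability at least $1/16$. Otherwise she is a candidate at the power of two in $(2W_i,4W_i]$, and the claim applies. Since $\Pr[r=0]=1/(L^2+2)$, she wins with probability $\Omega(L^{-3})$.

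*Case 2: every $i\in H_\ell$ has $W_i\ge\tau_\ell/4$.* Then $\tau_\ell\in[2^{-L}W_i,4W_i]$ for all $i\in H_\ell$. Let $K=|H_{\ell+1}|$, and suppose $r$ takes the value with $1/(4K)<2^{-r}\le1/(2K)$.

With probability at least $2^{-r}(1-K2^{-r})\ge1/(8K)$, a given $i\in H_\ell$ is the only member of $H_{\ell+1}$ with a positive cap. Every rival then has cap zero or value below $\tau_\ell/2$, so $i$ is a candidate at price $\tau_\ell$. Apply the claim, sum over $H_\ell$, and account for the choice of $r$. Some member of $H_\ell$ wins with probability $\Omega(2^{-L}L^{-3})$.

In both cases, the expected welfare is $\Omega(2^{-L}L^{-3})\cdot\tau_\ell=\Omega(4^{-L}L^{-3})\cdot V$. ∎
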